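\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Speed of convergence for static Hamilton--Jacobi equations]{A short proof of the speed of convergence for static Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equations, eikonal equation, vanishing viscosity, speed of convergence}
\subjclass{35F21, 35F30, 49L25}

\begin{abstract}
We give a short proof of Tran's $O(\epsilon^{1/2})$ estimate for the viscous approximation of nonconvex eikonal-like equations in a bounded domain. We double the variables, let one of them leave the domain, and reward it for doing so. The estimate then follows from one maximum point, with no gradient bound, no barrier at the boundary and no adjoint equation. The argument also covers Lipschitz domains and Hamiltonians that are only coercive.
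\end{abstract}

\maketitle

\section{Introduction}

Adding a viscosity term $\epsilon\Delta$ to a Hamilton--Jacobi equation typically changes its viscosity solution by $O(\epsilon^{1/2})$. Crandall and Lions \cite{CL} proved such an estimate by doubling the variables, and Evans \cite{E} proved it by the nonlinear adjoint method. Tran \cite{T} carried the adjoint method over to three static problems. For two of them, which contain a term of order zero, the rates follow from earlier work, as he points out. The new rate in \cite{T} is its Theorem 3.3, and this is the theorem whose proof we simplify. It concerns the Dirichlet problem for $H(Du)=0$, with a homogeneity condition on $H$ in place of convexity.

The proof in \cite{T} starts from boundary barriers taken from \cite{FS} and a Bernstein estimate for $Du^\epsilon$. It then constructs a Green function for the linearized operator, bounds its mass, proves a weighted estimate for $D^2u^\epsilon$, and differentiates the equation in $\epsilon$. The limit is identified by Ishii's uniqueness theorem \cite{I}.

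The simplest alternative we know is the classical doubling argument. It is carried out in Calder's notes \cite[Chapter 5]{C} for Dirichlet problems with a term of order zero, and it can be adapted to $H(Du)=0$ by multiplying one solution by a constant close to $1$, as in \cite{I}. That route needs a Lipschitz estimate for $u$ and a barrier for $u^\epsilon$ on exterior spheres, because either variable may reach the boundary. The upper and lower bounds then require different boundary arguments. Related work includes the error bounds of \cite{DE} for finite difference schemes for convex eikonal equations, and the proof by sup- and inf-convolutions in the whole space in \cite{CG}.

We remove both the Lipschitz estimate and the barrier, and we treat the two bounds at once. Let $v,w$ be $u,u^\epsilon$ in either order, extended by zero. We maximize
\[
v(x)-\lambda w(y)-\frac{|x-y|^2}{2\epsilon^{1/2}}+R\dist(y,U)
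\qquad\text{over } x\in\overline U,\ y\in\R^n .
\]
If $x$ is an interior point, the factor $\lambda$ rules out $y\in U$ and the last term rules out $y\notin U$. Hence $x\in\partial U$, where the function is plainly $O(\epsilon^{1/2})$ from above.

The quadratic term is that of Crandall and Lions, and the factor $\lambda$ is Ishii's. Steering a maximum point with the geometry of the boundary is familiar from state constraint and Neumann problems \cite{S}, \cite[Section 7]{CIL}. What we have not found elsewhere is the use of an exterior variable and the term $R\dist(y,U)$ in place of the a priori estimates. This term never enters the equation, so only its slope matters. For that reason neither the curvature of $\partial U$ nor the superlinearity of $H$ plays any role.

\medskip
\noindent{\bf Outline of this paper.} Section 2 contains the main theorem and its whole proof, which quotes no other result. The remaining sections are complements. Sections 3 and 4 derive the other two rates of \cite{T} from one lemma. That lemma is the classical argument, and we claim no novelty for it. The Appendix shows that the bound on $\partial u^\epsilon/\partial\epsilon$, an intermediate step in Tran's proof of the main theorem, needs no adjoint equation either.

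\section{Eikonal-like equation in a bounded domain}

Let $U\subset\R^n$ be a bounded domain with smooth boundary. Let $u\in C(\overline U)$ be a viscosity solution of
\begin{equation}\label{eik}
H(Du)=0\ \text{ in }U,\qquad u=0\ \text{ on }\partial U,
\end{equation}
and let $u^\epsilon\in C^2(U)\cap C(\overline U)$ solve the regularized problem
\begin{equation}\label{eikreg}
H(Du^\epsilon)=\epsilon\Delta u^\epsilon\ \text{ in }U,\qquad u^\epsilon=0\ \text{ on }\partial U.
\end{equation}
The hypotheses are those of \cite{T}:
\begin{itemize}
\item[(H1)] $H$ is smooth and $H(0)<0$;
\item[(H2)] $H(p)/|p|\to\infty$ as $|p|\to\infty$;
\item[(H3)] for some $\gamma,\delta>0$, we have $DH(p)\cdot p-\gamma H(p)\ge\delta$ for all $p\in\R^n$.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 3.3]{T}}]\label{main}
There is a constant $C$, depending only on $H$ and $U$, such that
\[
\|u^\epsilon-u\|_{L^\infty(U)}\le C\epsilon^{1/2}\qquad\text{for all }\epsilon>0.
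\]
\end{Theorem}

We first put the hypotheses in the form in which they are used. Set $\kappa=\delta/\gamma$. Condition (H3) says that $t\mapsto t^{-\gamma}(H(tp)+\kappa)$ has nonnegative derivative for $t>0$. Thus
\begin{equation}\label{scale}
H(p)+\kappa\ge\lambda^\gamma\big(H(p/\lambda)+\kappa\big)\qquad\text{for }\lambda\ge1 .
\end{equation}
By (H2) we can fix $R>0$ such that
\begin{equation}\label{coer}
H(p)\ge\kappa\qquad\text{for }|p|\ge R.
\end{equation}
Write $d(y)=\dist(y,U)$, and let $r>0$ be such that $U$ has an exterior tangent ball of radius $r$ at every boundary point. If $y\notin U$ and $d(y)<r$, then the outer unit normal $e$ at the boundary point nearest to $y$ satisfies
\begin{equation}\label{normal}
d(y+te)=d(y)+t\qquad\text{for small }t>0.
\end{equation}

The next lemma is all that we need to know about the two solutions.

\begin{Lemma}\label{test}
Let $v$ be $u$ or $u^\epsilon$, and let $\phi\in C^2(U)$.
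\begin{itemize}
\item[(i)] At a local maximum of $v-\phi$ in $U$, we have $H(D\phi)\le\epsilon|\Delta\phi|$.
\item[(ii)] At a local minimum of $v-\phi$ in $U$, we have $H(D\phi)\ge-\epsilon|\Delta\phi|$.
\item[(iii)] $0\le v\le R\diam U$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $u$, (i) and (ii) follow from the definition of viscosity solution. For $u^\epsilon$, they follow from the second derivative test. Since $H(0)<0<H(Re_1)$, they show that $v$ attains its minimum, and $v-Rx_1$ its maximum, on $\partial U$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\epsilon^{1/2}$. By Lemma \ref{test}(iii) we may assume that $s\le\min\{\kappa/(2n),\,r/R\}$. Define $\lambda$ by
\[
\lambda^\gamma=\frac{\kappa+ns}{\kappa-ns},\qquad\text{so that}\quad 1<\lambda\le1+Cs .
\]
Let $(v,w)$ be $(u,u^\epsilon)$ or $(u^\epsilon,u)$. Extend $w$ by zero to $\R^n$, and set
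\[
\Phi(x,y)=v(x)-\lambda w(y)-\frac{|x-y|^2}{2s}+Rd(y),\qquad (x,y)\in\overline U\times\R^n .
\]
Since $w\ge0$ and $d(y)\le|x-y|$,
\begin{equation}\label{upper}
\Phi(x,y)\le v(x)+R|x-y|-\frac{|x-y|^2}{2s}\le v(x)+\frac{R^2s}{2}.
\end{equation}
The first inequality shows that the continuous function $\Phi$ attains its maximum at some point $(x_0,y_0)$. We claim that $x_0\in\partial U$.

Suppose that $x_0\in U$, and put $p=(x_0-y_0)/s$. Lemma \ref{test}(i), with $\phi(x)=|x-y_0|^2/(2s)$, gives
\begin{equation}\label{sub}
H(p)\le ns .
\end{equation}
Hence $|p|<R$ by \eqref{coer}, and $d(y_0)\le s|p|<r$.

If $y_0\notin U$, take $e$ from \eqref{normal}. For small $t>0$, the function $w$ vanishes at $y_0$ and at $y_0+te$, so
\[
\Phi(x_0,y_0+te)-\Phi(x_0,y_0)=t\Big(R+p\cdot e-\frac{t}{2s}\Big)>0 .
\]
This contradicts maximality.

If $y_0\in U$, then $d=0$ near $y_0$. Lemma \ref{test}(ii), applied to $w$ with $\phi(y)=-|x_0-y|^2/(2\lambda s)$, gives $H(p/\lambda)\ge-ns/\lambda>-ns$. By \eqref{scale},
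\[
H(p)+\kappa>\lambda^\gamma(\kappa-ns)=\kappa+ns .
\]
This contradicts \eqref{sub}.

So $x_0\in\partial U$ and $v(x_0)=0$. By \eqref{upper}, $v(x)-\lambda w(x)=\Phi(x,x)\le R^2s/2$ for all $x\in\overline U$. Therefore
\[
v-w\le(\lambda-1)R\diam U+\frac{R^2s}{2}\le Cs
\]
for both choices of $(v,w)$.
\end{proof}

\begin{Remark}
Uniqueness for \eqref{eik} was not used, and it follows from the proof. Indeed, any two viscosity solutions satisfy Lemma \ref{test} for every $\epsilon>0$.
\end{Remark}

\begin{Remark}
Of the hypotheses on $H$ we used only $H(0)<0$, \eqref{scale} and \eqref{coer}. So $H$ may be merely continuous and coercive, provided that $H(0)<0$ and \eqref{scale} holds. An example is $H(p)=\rho(p)-1$, where $\rho$ is continuous, positively $1$-homogeneous and positive away from the origin.

The boundary may also be merely Lipschitz. In that case there are $r,L>0$ such that, in the ball of radius $4r$ about any boundary point and in suitable coordinates, $\R^n\setminus U$ coincides with the closed epigraph $E$ of an $L$-Lipschitz function. With $c=(1+L^2)^{-1/2}$ we have $E+\overline B(te_n,ct)\subset E$. Let $y\notin U$ with $d(y)<r$, and use the coordinates at a nearest boundary point. Then $\overline B(y,d(y))\subset E$, and so $d(y+te_n)\ge d(y)+ct$ for $0<t<r$. The proof now goes through with $(R/c)\,d(y)$ in place of $Rd(y)$.
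\end{Remark}

\section{Stationary problem in the whole space}

Let $u$ be a bounded continuous viscosity solution and $u^\epsilon$ a bounded classical solution of
\begin{equation}\label{stat}
u+H(x,Du)=0,\qquad u^\epsilon+H(x,Du^\epsilon)=\epsilon\Delta u^\epsilon\qquad\text{in }\R^n .
\end{equation}
As in \cite{T}, $H$ is smooth and
\begin{equation}\label{hyp}
|H(x,0)|\le C,\qquad |D_xH(x,p)|\le C(1+|p|),\qquad \lim_{|p|\to\infty}\inf_xH(x,p)=\infty .
\end{equation}
We also make the usual assumption that $H$ is uniformly continuous on $\R^n\times B(0,R)$ for every $R$. It is not displayed in \cite{T}, where the coefficient $D_pH(x,Du^\epsilon)$ is treated as bounded. Remark \ref{example} shows that it cannot simply be dropped.

\begin{Theorem}[{\cite[Theorem 2.1]{T}}]\label{whole}
We have $\|u^\epsilon-u\|_{L^\infty}\le C\epsilon^{1/2}$ for $0<\epsilon\le1$, with $C$ independent of $\epsilon$.
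\end{Theorem}

The proof is that of \cite{CL}; see also \cite[Chapter VI]{BCD}. We keep track of a discount factor $\theta$ for use in Section 4.

\begin{Lemma}\label{disc}
Let $\theta,\epsilon\in(0,1]$. Let $v$ be a viscosity subsolution and $w$ a viscosity supersolution of $\theta z+H(x,Dz)=a\Delta z$ in $\R^n$, each with its own value of $a\in\{0,\epsilon\}$. Assume that both are bounded and continuous, and that one of $\theta v$, $\theta w$ is bounded below by $-M$. Then $\theta(v-w)\le C\epsilon^{1/2}$, where $C$ depends only on $n$, $H$ and $M$.
\end{Lemma}

\begin{proof}
Put $s=\epsilon^{1/2}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. For $0<\alpha<1$, let $(x_0,y_0)$ maximize
\[
v(x)-w(y)-\frac{|x-y|^2}{2s}-\alpha\langle y\rangle ,
\]
and set $m=v(x_0)-w(y_0)$. Then $v(x)-w(x)-\alpha\langle x\rangle\le m$ for all $x$. With $p=(x_0-y_0)/s$ and $q=y_0/\langle y_0\rangle$, the two viscosity inequalities give
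\[
\theta v(x_0)+H(x_0,p)\le ns,\qquad \theta w(y_0)+H(y_0,p-\alpha q)\ge-ns-n\alpha .
\]
If $m>0$, then $\theta v(x_0)\ge-M$, so $H(x_0,p)\le M+n$. Hence $|p|\le R$ for some $R=R(n,H,M)$, and $|x_0-y_0|\le Rs$. Subtracting the two inequalities, we obtain
\[
\theta m\le 2ns+C(1+R)Rs+n\alpha+\omega(\alpha),
\]
where $\omega$ is a modulus of continuity of $H$ on $\R^n\times B(0,R+1)$. This bound is trivial if $m\le0$. Now let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
Apply Lemma \ref{disc} to $(u,u^\epsilon)$ and to $(u^\epsilon,u)$, with $\theta=1$ and $M=\|u\|_{L^\infty}$.
\end{proof}

\begin{Remark}\label{example}
Let $n=1$ and $H(x,p)=g(p)-f((1+x^2)p)$. Here $g$ is smooth, coercive and zero on $[-1,1]$, and $f\in C_c^\infty(\R)$ satisfies $f(t)=t$ on $[-1,1]$. Then \eqref{hyp} holds, but \eqref{stat} has the bounded solutions $u^\epsilon=0$ and $u(x)=e^{\arctan x-2}$.
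\end{Remark}

\section{Homogenization: convergence to the effective Hamiltonian}

Let $H$ be smooth, $\mathbb Z^n$-periodic in $x$, and satisfy \eqref{hyp}. The uniform continuity assumed above is then automatic. Fix $P\in\R^n$. By definition \cite{LPV}, $\overline H(P)$ is the unique constant for which the cell problem
\[
H(x,P+D\chi)=\overline H(P)
\]
has a continuous periodic viscosity solution $\chi$. Let $z^\theta$ be the periodic solution of
\[
\theta z^\theta+H(x,P+Dz^\theta)=\theta^2\Delta z^\theta .
\]

\begin{Theorem}[{\cite[Theorem 4.1]{T}}]
We have $\|\theta z^\theta+\overline H(P)\|_{L^\infty}\le C\theta$ for $0<\theta\le1$, with $C$ independent of $\theta$.
\end{Theorem}

Without the viscosity term, this estimate is in Capuzzo-Dolcetta and Ishii \cite{CDI}. We use the standard comparison with $\chi$ plus a constant.

\begin{proof}
Put $\chi_\pm=\chi\pm\|\chi\|_{L^\infty}-\overline H(P)/\theta$. Then $\chi_+$ is a supersolution and $\chi_-$ is a subsolution of $\theta z+H(x,P+Dz)=0$, and
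\[
|\theta\chi_\pm+\overline H(P)|\le2\theta\|\chi\|_{L^\infty}.
\]
Apply Lemma \ref{disc} to the Hamiltonian $H(x,P+p)$, with $\epsilon=\theta^2$ and $M=|\overline H(P)|+2\|\chi\|_{L^\infty}$. It gives $\theta\chi_--C\theta\le\theta z^\theta\le\theta\chi_++C\theta$, and the theorem follows.
\end{proof}

\section{Appendix}

We return to \eqref{eikreg}, with (H1)--(H3) and a smooth boundary. Tran deduces Theorem \ref{main} from bounds on $Du^\epsilon$ and on $u^\epsilon_\epsilon=\partial u^\epsilon/\partial\epsilon$. Section 2 needs neither bound, but they are of interest in themselves. Both follow from one application of Bernstein's method to the identities that \cite{T} integrates against the adjoint solution.

Here we work, as in \cite{T}, with solutions that are smooth up to the boundary. They are unique, because the difference of two of them solves a linear elliptic equation with bounded coefficients and no term of order zero. The linearized operator
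\[
\mathcal L=DH(Du^\epsilon)\cdot D-\epsilon\Delta
\]
is an isomorphism from $\{z\in C^{2,\alpha}(\overline U):z|_{\partial U}=0\}$ onto $C^{\alpha}(\overline U)$ \cite[Theorem 6.14]{GT}. By the implicit function theorem, $\epsilon\mapsto u^\epsilon\in C^{2,\alpha}(\overline U)$ is differentiable.

\begin{Theorem}[{\cite[Theorems 3.1 and 3.9]{T}}]
We have $\epsilon^{1/2}|u^\epsilon_\epsilon|+|Du^\epsilon|^2\le C$ in $U$ for $0<\epsilon\le1$.
\end{Theorem}

\begin{proof}
Differentiating \eqref{eikreg} and using (H3), we find
\[
\mathcal Lu^\epsilon_\epsilon=\Delta u^\epsilon,\qquad
\mathcal L|Du^\epsilon|^2=-2\epsilon|D^2u^\epsilon|^2,\qquad
\mathcal Lu^\epsilon\ge\delta+(\gamma-1)\epsilon\Delta u^\epsilon .
\]
Let $A=n(2+\gamma)^2/\delta$ and
\[
\Psi=\pm\epsilon^{1/2}u^\epsilon_\epsilon+A|Du^\epsilon|^2-u^\epsilon .
\]
With $\tau=\epsilon^{1/2}|\Delta u^\epsilon|$, the inequality $(\Delta u^\epsilon)^2\le n|D^2u^\epsilon|^2$ gives
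\[
\mathcal L\Psi\le(2+\gamma)\tau-\frac{2A}{n}\tau^2-\delta\le\frac\delta8-\delta<0 .
\]
So $\Psi$ attains its maximum on $\partial U$, where it equals $A|Du^\epsilon|^2$. By Lemma \ref{test}(iii), it remains to bound $|Du^\epsilon|$ on $\partial U$.

By (H2), choose $K>0$ such that $H(p)>nK/r$ for $|p|=K$. Let $B(\xi,r)$ be the exterior ball at $z\in\partial U$, and put $\phi(x)=K(|x-\xi|-r)$. In $\overline U$ we have $\phi\ge0$, $|D\phi|=K$ and $|\Delta\phi|\le nK/r$. By Lemma \ref{test}(i), $u^\epsilon-\phi$ has no interior maximum. Hence $0\le u^\epsilon(x)\le\phi(x)\le K|x-z|$, and $|Du^\epsilon(z)|\le K$.
\end{proof}

\end{document}
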